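# Dense first-order transitions and the phase diagram of a copolymer in an emulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Den Hollander and Pétrélis divided the subcritical phase diagram of a copolymer in an emulsion into four phases. They proved, under an assumption, that the free energy is smooth inside the second phase, and asked for a proof of smoothness inside the two localized phases. We show that the assumption is false and that the free energy is non-differentiable on a dense subset of each of these three phases. The same holds in the supercritical localized phase. We also construct the third critical curve, prove that the curves are continuous and meet as conjectured, find their two horizontal asymptotes, and obtain two-sided estimates for the free energy at all four phase boundaries.

## 1. Introduction

### 1.1 The model

We use the model of den Hollander and Whittington [1], normalized as in [2]. The polymer is a self-avoiding path with steps up, down and right. Its monomers are i.i.d., of type $A$ or $B$ with probability $1/2$. Put $\xi_i=-\alpha$ for type $A$ and $\xi_i=\beta$ for type $B$. A path has weight $\exp\sum\xi_i$, the sum running over its steps in water.

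The plane is cut into square blocks, independently filled with oil ($A$, probability $p\in(0,1)$) or water ($B$). The path crosses blocks from corner to diagonally opposite corner, staying in the two blocks it sees on entering. Let $f$ be the quenched free energy per monomer when the length $n$ and block size $L_n$ satisfy $1\ll L_n\ll n$.

We use coordinates $(r,\beta)$, with $r=\alpha-\beta$, on the cone
$$\mathcal C=\{\alpha>|\beta|\}=\{r>0,\ \beta>-r/2\}.$$

On the block scale the path moves on the even sublattice of $\mathbb Z^2$ with steps $(1,\pm1)$. Each edge carries the label of the block it crosses, so the labels are independent. An edge has *type* $kl$ if its label is $k$ and the other edge leaving the same vertex has label $l$. Vectors indexed by types are ordered $(AA,AB,BA,BB)$.

Let $\mathcal R$ be the closure of the set of limit points of type frequencies along infinite paths from the origin. It is almost surely deterministic. Put
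$$\rho_A=\rho_{AA}+\rho_{AB},\qquad \rho^*=\max_{\mathcal R}\rho_A,\qquad \rho^*_{BA}=\max\{\rho_{BA}:\rho\in\mathcal R,\ \rho_A=\rho^*\}.$$

Let $\kappa(a,b)$ be the entropy per step of $aL$-step paths from $(0,0)$ to $(bL,L)$ with heights in $(-L,L]$. Let $\hat\kappa(\mu)$ be that of $\mu L$-step paths from $(0,0)$ to $(L,0)$. Let $\phi(\mu)$ be the quenched free energy per step of the latter paths when water fills the closed lower half-plane. Define
$$\psi_{AA}(a)=\kappa(a,1),\qquad \psi_{BB}(a)=\kappa(a,1)-r/2,$$
$$a\psi_{BA}(a)=\sup\big\{a'\phi(a'/b)+(a-a')[\kappa(a-a',1-b)-r/2]\big\},$$
where $0\le b\le1$, $a'\ge b$ and $a-a'\ge2-b$. Omitting $r/2$ in the last formula defines $\psi_{AB}$. Replacing $\phi$ by $\hat\kappa$ defines $\psi^{\hat\kappa}_{BA}$.

We use the following results of [1,3], recalled in [2, §§1.3, 1.4, 2.2].

* The variational formula
$$f=\sup_{\rho\in\mathcal R}\ \sup_{a_{kl}\ge2}\ \frac{\sum\rho_{kl}a_{kl}\psi_{kl}(a_{kl})}{\sum\rho_{kl}a_{kl}}\tag{1.1}$$
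holds, and $f$ is convex.
* We have $\rho^*>0$. Moreover $\rho^*=1$ if and only if $p\ge p_c$, the threshold of directed bond percolation.
* The function $\phi$ is continuous and $\phi\ge\hat\kappa$. Also $\phi(\mu)\to0$ as $\mu\to\infty$, uniformly on bounded subsets of $\overline{\mathcal C}$.

For $p<p_c$, define $f_{\mathcal D_1}\le f_{\mathcal D_2}\le f_{\mathcal L_1}\le f$ by replacing $\psi_{AB}$ in (1.1) by $\psi_{AA}$, and $\psi_{BA}$ by $\psi_{BB}$, $\psi_{BA}^{\hat\kappa}$, $\psi_{BA}$ respectively. The four phases of [2] are
$$\mathcal D_1=\{f=f_{\mathcal D_1}\},\quad \mathcal D_2=\{f_{\mathcal D_1}<f=f_{\mathcal D_2}\},\quad \mathcal L_1=\{f_{\mathcal D_2}<f=f_{\mathcal L_1}\},\quad \mathcal L_2=\{f_{\mathcal L_1}<f\}.$$
For $p\ge p_c$ the localized phase is $\mathcal L=\{f>\lambda_0\}$, where $\lambda_0=\frac12\log5$.

### 1.2 Previous results

For $p<p_c$, the best previous results I know of are those of [1] and [2, §1.5].

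* $\mathcal D_1=\{r\le\alpha^*,\ \beta\le\beta_1(r)\}$ with $\beta_1$ continuous, and $f$ is analytic in its interior.
* $\mathcal D_2=\{r>\alpha^*,\ \beta\le\beta_2(r)\}$ with $\beta_2$ semicontinuous, and $\limsup_{r\downarrow\alpha^*}\beta_2(r)\le\beta_1(\alpha^*)$.
* $f$ is $C^\infty$ inside $\mathcal D_2$ under the following **Assumption (A)**: the supremum in (1.1) is attained with $\rho_A=\rho^*$ and $\rho_{BA}=\rho^*_{BA}$.
* There are lower bounds on the excess free energy at the $\mathcal D_1/\mathcal D_2$, $\mathcal D_1/\mathcal L_1$ and $\mathcal D_2/\mathcal L_1$ boundaries. The only upper bound is $o(\delta)$ at distance $\delta$ from the second of these, and it assumes an unproved strict concavity.

The open problems in [2, §1.6] are:

* (a) continuity of $\beta_2$, and monotonicity of $\beta_1$ and $\beta_2$;
* (b) the equality $\beta_2(\alpha^*+)=\beta_1(\alpha^*)$;
* (c) existence of an $\mathcal L_1/\mathcal L_2$ critical curve, and smoothness of $f$ inside $\mathcal L_1$ and $\mathcal L_2$;
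* (d) that this curve does not cross $\beta_2$;
* (e) that both transitions out of $\mathcal D_1$ have order two.

For $p\ge p_c$, [3, Theorem 1.4.3] states conditionally that $f$ is $C^\infty$ on $\mathcal L$. The later paper [4] treats a different model, without the corner restriction, under further hypotheses.

### 1.3 New results

**Theorem 1 (dense first-order transitions).**

1. For $p<p_c$, the points where $f$ is not differentiable are dense in $\mathcal D_2\cup\mathcal L_1\cup\mathcal L_2$. Thus the interior of $\mathcal D_1$ is the largest open subset of $\mathcal C$ on which $f$ is differentiable.
2. More precisely, $f$ is not differentiable wherever the continuous function $t:\mathcal D_2\cup\mathcal L_1\to(0,1)$ defined in (5.1) is rational. On $\mathcal D_2$, $t$ is a strictly increasing function of $r$ alone, with $t(\alpha^*+)=0$. On $\mathcal L_1$ it is strictly increasing in $\beta$.
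3. Assumption (A) fails at every point of $\mathcal D_2$.
4. For $p\ge p_c$, the points where $f$ is not differentiable are dense in $\mathcal L$.

In particular, the conclusions of the conditional smoothness theorems in [2] and [3] do not hold.

**Theorem 2 (phase diagram).** Let $p<p_c$. There are continuous functions $\beta_1$ on $[0,\alpha^*]$, $\beta_2$ on $[\alpha^*,\infty)$ and $\beta_3$ on $[0,\infty)$, where $\beta_1,\beta_2$ bound $\mathcal D_1,\mathcal D_2$ as above, such that
$$\beta_1(\alpha^*)=\beta_2(\alpha^*),\qquad \beta_1(0)=\beta_3(0).$$
Let $\beta_{\mathcal D}$ be obtained by joining $\beta_1$ and $\beta_2$. Then $\beta_{\mathcal D}(r)<\beta_3(r)$ for all $r>0$, and
$$\mathcal L_1=\{\beta_{\mathcal D}(r)<\beta\le\beta_3(r)\},\qquad \mathcal L_2=\{\beta>\beta_3(r)\}.$$
Independently of $p$,
$$\lim_{r\to\infty}\beta_2(r)=\tfrac32\log2,\qquad \lim_{r\to\infty}\beta_3(r)=\tfrac53\log2.$$

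For $\lambda>0$ define the single-interface transforms
$$J(r,\beta,\lambda)=\sup_{\mu\ge1}\mu[\phi(\mu)-\lambda],\qquad J_0(\lambda)=\sup_{\mu\ge1}\mu[\hat\kappa(\mu)-\lambda].$$

**Theorem 3 (orders).** Let $p<p_c$. As $\delta\downarrow0$, with constants $C,C_r\in(0,\infty)$:

1. $f(\alpha^*+\delta,\beta)-f_{\mathcal D_1}(\alpha^*+\delta)\sim C\delta^2$ for $-\alpha^*/2<\beta<\beta_1(\alpha^*)$.
2. $f(r,\beta_1(r)+\delta)-f_{\mathcal D_1}(r)\sim C_r\delta^2$ for $0<r<\alpha^*$.
3. $(f-f_{\mathcal L_1})(r,\beta_3(r)+\delta)\asymp\delta^2$ for $r>0$.
4. $f(r,\beta_2(r)+\delta)-\lambda\asymp J(r,\beta_2(r)+\delta,\lambda)-J_0(\lambda)$ for $r>\alpha^*$, where $\lambda=f_{\mathcal D_2}(r)$.

These theorems settle (b), (d), (e), the continuity in (a), and both parts of (c), the second in the negative. The monotonicity in (a) remains open, as does differentiability at irrational $t$.

**Method.** We rewrite (1.1) as an equation for a last-passage time constant and show that integer relations among the four weights produce a positive density of ties along geodesics. Such singularities of time constants were found in other models by Steele and Zhang [5], Krishnan, Rassoul-Agha and Seppäläinen [6], who obtained a dense set of them, and Foss, Konstantopoulos and Pyatkin [7]. The modification technique is due to van den Berg and Kesten [8]; see also [9]. Those results do not cover our directed model with dependent edge types, so Section 3 gives a full proof.

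## 2. Reduction to last-passage percolation

A path is a sequence of vertical stretches separated by horizontal steps. For $|\theta|<\lambda$ put
$$\Lambda(\lambda,\theta)=\log\sum_{k\in\mathbb Z}e^{-\lambda(1+|k|)+\theta k}=\log\frac{e^{-\lambda}\sinh\lambda}{\cosh\lambda-\cosh\theta}.$$
Cramér's theorem for the stretches gives $J_0(\lambda)=\Lambda(\lambda,0)$ and
$$\sup_a a[\kappa(a,c)-\lambda]=\inf_{0\le\theta<\lambda}[c\Lambda(\lambda,\theta)-\theta].$$
The height restriction in $\kappa$ has no exponential cost, since the tilted walk follows a straight line on scale $L$.

Set $\chi(\lambda)=\log\frac4{e^{2\lambda}-1}$, so that $\chi(\lambda_0)=0$ and $\chi'=-(1+\coth\lambda)$. Set $j(\lambda)=\log(2e^{-\lambda}\coth\lambda)$. Then
$$j=\chi+\log\cosh\lambda,\qquad J_0=\log\big(e^{-\lambda}\coth\tfrac\lambda2\big)=\chi+2\log\cosh\tfrac\lambda2<j.\tag{2.1}$$
Both $j$ and $J_0$ have negative derivative. Finally, define
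$$U(\lambda,u)=\sup_{0\le c\le1}\Big\{(1-c)u+\sup_a a[\kappa(a,c)-\lambda]\Big\}.$$

**Lemma 4.** The function $U$ is convex and $C^1$. If $u\le j(\lambda)$, then $U=\chi(\lambda)$. If $u>j(\lambda)$, then $U=u-\theta$, where $\theta\in(0,\lambda)$ solves $\Lambda(\lambda,\theta)=u$. In this case $U_u=1-c$ and $U_\lambda=-a$, with
$$c=e^{-u-\lambda}\frac{\sinh\lambda}{\sinh\theta}\in(0,1),\qquad a=c(1-\coth\lambda)+\frac{\sinh\lambda}{\sinh\theta}=c+\sqrt{1+\frac{c^2}{\sinh^2\lambda}}.\tag{2.2}$$
Moreover $c_u<0$ and $a_\lambda\le c_\lambda\le-ca$. Locally uniformly in $\lambda$,
$$U(\lambda,u)-\chi(\lambda)\sim\coth^2\lambda\,(u-j(\lambda))^2\qquad(u\downarrow j(\lambda)).\tag{2.3}$$

*Proof.* Convexity holds because $U$ is a supremum of affine functions. The derivative $\Lambda_\theta=\sinh\theta/(\cosh\lambda-\cosh\theta)$ equals $1$ at $\theta=\log\cosh\lambda$, where $\Lambda=j(\lambda)$. So $(1-c)u+c\Lambda-\theta$ has the saddle point $c=1$, $\theta=\log\cosh\lambda$ when $u\le j$. When $u>j$ it has the saddle point given by $\Lambda=u$, $c=1/\Lambda_\theta$.

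Implicit differentiation gives $\theta_u=c$ and $\theta_\lambda=-c\Lambda_\lambda=a$. The second expression for $a$ follows from
$$(\cosh\lambda\cosh\theta-1)^2=\sinh^2\lambda\sinh^2\theta+(\cosh\lambda-\cosh\theta)^2.$$
The first derivatives of $U$ match at $u=j$. Next,
$$c_u=-c(1+c\coth\theta),\qquad c_\lambda=-c(1-\coth\lambda+a\coth\theta)\le-ca,$$
because $a\ge1$ and $\coth\theta\ge\coth\lambda\ge1$. The square root in (2.2) thus decreases in $\lambda$, so $a_\lambda\le c_\lambda$. At $u=j$ we have $-c_u=2\coth^2\lambda$, which gives (2.3). ∎

The function $J$ is finite, convex and locally Lipschitz on $\overline{\mathcal C}\times(0,\infty)$. Indeed, $\phi$ is convex and uniformly Lipschitz in $(r,\beta)$, and locally only bounded $\mu$ matter. Also $J$ decreases in $\lambda$, and $J\ge J_0$, with equality for $\beta\le0$.

We have $J\to\infty$ as $\beta\to\infty$, since $\phi(2)\ge\beta/8$. To see this, group the monomers in fours. From height one, step down–right–up–right if the second monomer is $B$, and up–right–down–right otherwise. By convexity, $J$ is nondecreasing in $\beta$, and its one-sided $\beta$-derivatives are positive wherever $J>J_0$.

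Write $\nu=\lambda+r/2$ and define
$$w(\lambda,r,u)=\big(\chi(\lambda),\,U(\lambda,u),\,U(\nu,u),\,\chi(\nu)\big),\qquad g(w)=\max_{\rho\in\mathcal R}\rho\cdot w.$$
A *maximizer* for $w$ is a $\rho$ attaining this maximum.

Each coordinate of $w$ has $\lambda$-derivative at most $-1$, and $g(w)\to\infty$ as $\lambda\downarrow0$. Hence $g(w(\lambda,r,u))=0$ has a unique root $\lambda=\Phi(r,u)>0$. On $\{r\ge0\}$ the function $\Phi$ is continuous and nondecreasing in $u$. It is convex because its epigraph $\{g(w)\le0\}$ is convex.

By the definitions, $\sup_a a[\psi_{kl}(a)-\lambda]=w_{kl}(\lambda,r,J(r,\beta,\lambda))$. So (1.1) says that $f\le\lambda$ exactly when $g$ is nonpositive at these weights. Therefore
$$f=\Phi(r,\bar u),\qquad\text{where }\ \bar u=\bar u(r,\beta):=J(r,\beta,f).\tag{2.4}$$
Thus $\bar u$ is the zero of the strictly increasing function $u\mapsto u-J(r,\beta,\Phi(r,u))$.

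In the same way, $f_{\mathcal D_1},f_{\mathcal D_2},f_{\mathcal L_1}$ are the roots obtained by replacing $w_{AB}$ by $\chi(\lambda)$, and $w_{BA}$ by
$$\chi(\nu),\qquad U(\nu,J_0(\lambda)),\qquad U(\nu,J(r,\beta,\lambda))\tag{2.5}$$
respectively.

## 3. Ties along coarse-grained geodesics

Call $w\in\mathbb R^4$ *admissible* if
$$w_{BB}<w_{AA}\le w_{AB},\qquad w_{BB}\le w_{BA}<w_{AB},$$
and either $p<p_c$ or $w_{AA}<w_{AB}$. For $r>0$, the vector $w(\lambda,r,u)$ is admissible if $p<p_c$ or $u>j(\lambda)$.

**Proposition 5.** Let $w$ be admissible, and let $d\in\mathbb Z^4$ satisfy $\sum d_{kl}=0$ and $d\cdot w=0$. Then there are maximizers $\rho^+,\rho^-$ for $w$ with $\rho^+-\rho^-=\varepsilon d$ and $\varepsilon>0$. For fixed $p$ and $d$, one can bound $\varepsilon$ below uniformly on compact sets of such $w$.

*Proof.* **Step 1: the time constant.** Give an edge of type $kl$ the cost
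$$q_{kl}=\frac{w_{AB}-w_{kl}}{w_{AB}-w_{BB}}\in[0,1].$$
Then $q_{AB}=0$, $q_{BB}=1$, $q_{BA}>0$ and $d\cdot q=0$. The maximizers are the points attaining $\gamma=\min_{\mathcal R}\rho\cdot q$. Let $T_n$ be the least cost of an $n$-step path from the origin, and let $\mathbf n(\pi)$ be the vector of type counts of a path $\pi$.

If an $n$-step path $\pi$ is chosen as a function of the first $n$ columns of labels, then
$$\mathbb E\,\mathbf n(\pi)/n\in\mathcal R.\tag{3.1}$$
This follows by repeating the rule from the endpoint and applying the law of large numbers. In particular $\mathbb ET_n\ge\gamma n$.

The sequence $\mathbb ET_n$ is subadditive, and changing one column changes $T_n$ by at most one. By the bounded differences inequality, $T_n/n$ converges almost surely to $\lim\mathbb ET_n/n$. Every $\rho\in\mathcal R$ costs at least this limit. Hence $\mathbb ET_n/n\to\gamma$.

We claim that $\gamma>0$. If $p<p_c$, then $\gamma\ge q_{BA}(1-\rho^*)>0$. Otherwise only type $AB$ has zero cost. For a fixed edge $e$,
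$$e^{-s\mathbb ET_n}\le\big(2\,\mathbb Ee^{-sq(e)}\big)^n,$$
and the bracket tends to $2p(1-p)<1$ as $s\to\infty$. This proves the claim.

With $\bar q=\mathbb Eq(e)$, we also have $\gamma\le\mathbb ET_1=\bar q-p(1-p)q_{BA}$. So we can choose $\sigma\in(0,1/8]$ with
$$\gamma\ge2\sigma,\qquad \bar q-\gamma\ge8\sigma,$$
uniformly on compact sets of admissible weights. Put
$$\ell=2+\sum|d_{kl}|,\qquad m=\lceil4/\sigma\rceil.$$
Let $M$ be a large multiple of $m$, depending only on $\sigma$ and $\ell$. Take $n=NM$ and split time into $N$ slabs of length $M$. Let $\pi$ be the lexicographically first $n$-step path of cost $T_n$.

**Step 2: many slabs leave room for a modification.** Call an $M$-step path *straight* if it has fewer than $m\ell$ up-steps or fewer than $m\ell$ down-steps. Call a vertex *bad* if some $M$-step path from it costs less than $(\gamma-\sigma)M$, or some straight one costs less than $(\bar q-\sigma)M$. By bounded differences, for large $M$,
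$$\mathbb P(\text{a given vertex is bad})\le(1+2M^{m\ell})e^{-2\sigma^2M}\le e^{-\sigma^2M}.$$

Let $N_{\rm bad}$ count the slabs that $\pi$ enters at a bad vertex. There are at most $(M+1)^N$ sequences of entry vertices, and different slabs are independent. Thus $\mathbb E\exp(\sigma^2MN_{\rm bad})\le(2M+2)^N$. By Jensen's inequality, $\mathbb EN_{\rm bad}\le\sigma N$ for large $M$.

Let $N_{\rm str}$ count the other slabs in which $\pi$ is straight. Then
$$T_n/M\ge(\gamma-\sigma)(N-N_{\rm bad})+(\bar q-\gamma)N_{\rm str}.$$
For large $N$ we have $\mathbb ET_n\le(\gamma+\sigma)n$, and hence $\mathbb EN_{\rm str}\le3N/8$.

Call a slab *good* if the segment of $\pi$ in it is not straight and costs at least $\sigma M$. We have shown that the expected number of good slabs is at least $N/2$.

**Step 3: a pattern.** Let $z,z'$ be the endpoints of a non-straight path across a slab. A *diamond* consists of two arms with common endpoints. One arm has $\ell$ up-steps followed by $\ell$ down-steps, and the other has the reverse.

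Build a graph $H$ from $z$ to $z'$ consisting of $m$ diamonds joined by single paths. The diamonds start at times $0,M/m,\dots,(m-1)M/m$ within the slab. This is possible because $M/m\ge2\ell$ and at least $m\ell$ steps of each kind are available.

Let $Q$ be the set of vertices reachable from $z$ in fewer than $M$ steps. Label the edges leaving $Q$ as follows.

* At vertices outside $H$, and at the first vertex of each diamond, both edges have type $BB$.
* In each diamond, for each $kl\ne AB$, put $\max(d_{kl},0)$ edges of type $kl$ on the upper arm and $\max(-d_{kl},0)$ on the lower arm. Use positions $3,5,7,\dots$ along the arms.
* All other edges of $H$ have type $AB$.

These prescriptions are compatible, since only the first vertices of diamonds have two outgoing edges in $H$.

The type counts of the two arms of a diamond differ by $d$. The arms therefore have equal cost, which is at most $\ell-1$. So all $H$-paths from $z$ to a given $v\in H$ have the same cost $\tau(v)$, and $\tau(z')\le m\ell$. We claim that
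$$\text{every path from }v\in H\text{ to }v'\in H\text{ costs at least }\tau(v')-\tau(v).\tag{3.2}$$
It suffices to consider a $k$-step path whose intermediate vertices are outside $H$. They lie in $Q\setminus H$, so the path costs at least $k-1$.

Suppose an $H$-path joins $v$ to $v'$. If $k=1$, the two paths coincide. If $k\ge2$, then $\tau(v')-\tau(v)\le\lceil k/2\rceil\le k-1$, because no two consecutive edges of $H$ have positive cost.

If no $H$-path joins them, then $v,v'$ are interior vertices of opposite arms of one diamond. A path between them needs $\ell$ steps of one kind, so $k\ge\ell$. On the other hand $\tau(v')-\tau(v)\le\ell-1$. This proves (3.2).

**Step 4: the modification.** Call a slab *flexible* if the endpoints of $\pi$ in it are joined by two optimal paths whose type counts differ by $d$. Fix a slab and consider two events:

* $E_{z,z'}$: the slab is good and $\pi$ crosses it from $z$ to $z'$;
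* $F_z$: the slab is flexible and $\pi$ enters it within distance $2M$ of $z$.

Take a configuration in $E_{z,z'}$ and overwrite the labels at $Q$ by the pattern. Rerouting $\pi$ through $H$ shows that the optimal cost falls by at least $\sigma M-m\ell$. Only edges leaving vertices of $H$ can have become cheaper, each by at most one. So the new geodesic visits at least $\sigma M-m\ell$ vertices of $H$.

For large $M$, its first and last visits are at least $\sigma M/2\ge2M/m$ apart in time. A whole diamond lies between them. By (3.2), we can replace this part of the geodesic by an $H$-path through either arm of that diamond without increasing the cost. Hence the new configuration lies in $F_z$.

The labels on and off $Q$ are independent, so
$$\mathbb P(F_z)\ge\min(p,1-p)^{2M^2}\,\mathbb P(E_{z,z'}).$$
There are at most $M+1$ choices of $z'$ for each $z$, and at most $2M+1$ of the events $F_z$ occur together. Summing gives
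$$\mathbb P(\text{flexible})\ge\frac{\min(p,1-p)^{2M^2}}{(M+1)(2M+1)}\,\mathbb P(\text{good}).$$
Thus the expected number of flexible slabs is $\varepsilon_nn$, with $\varepsilon_0\le\varepsilon_n\le1$ for large $N$. Here $\varepsilon_0>0$ depends only on $p,d,\sigma$.

Choosing one or the other alternative in every flexible slab gives geodesics $\pi^\pm$ with
$$\mathbb E[\mathbf n(\pi^+)-\mathbf n(\pi^-)]/n=\varepsilon_nd.$$
By (3.1), the vectors $\mathbb E\,\mathbf n(\pi^\pm)/n$ lie in the compact set $\mathcal R$. Their costs tend to $\gamma$. Subsequential limits give $\rho^\pm$. ∎

**Corollary 6.** Let $w$ be admissible. If $w_{BA}>w_{BB}$, every maximizer has $\rho_{BA}>0$. If $w_{AB}>w_{AA}$, every maximizer has $\rho_{AB}>0$.

*Proof.* In the first case lower $w_{BA}$ to $w_{BB}$. In the second, lower $w_{AB}$ slightly so that $(w_{AA}-w_{BB})/(w_{AB}-w_{BB})$ is rational. The new vector $w'$ is admissible and has an integer relation $d$ involving the lowered coordinate. By Proposition 5, some maximizer $\rho'$ for $w'$ is positive in that coordinate. Every maximizer $\rho$ for $w$ satisfies $(\rho-\rho')\cdot(w-w')\ge0$, which gives the result. ∎

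**Corollary 7.** For $p<p_c$, the function $G(t)=g(1,1,t,0)$ is strictly convex and strictly increasing on $[0,1]$. It satisfies $G(0)=\rho^*$ and $G'(0+)=\rho^*_{BA}>0$.

*Proof.* The one-sided derivatives of $G$ are the extreme values of $\rho_{BA}$ among maximizers. At $t=m/n\in[0,1)$, apply Proposition 5 with
$$d=(-m,0,n,m-n).\tag{3.3}$$
This gives $\rho^*_{BA}>0$, and a corner of $G$ at every rational in $(0,1)$. ∎

## 4. The phases and critical curves

Let $p<p_c$. Consider the decreasing functions
$$h_1(\lambda)=j(\lambda+r/2),\qquad h_2(\lambda)=J_0(\lambda),\qquad h_3(\lambda)=j(\lambda).$$
Let $u_i(r)$ be the zero of the strictly increasing function $u\mapsto u-h_i(\Phi(r,u))$, and put $\lambda_i=\Phi(r,u_i)$. These quantities are continuous in $r\ge0$.

By (2.5), $\lambda_1=f_{\mathcal D_1}$ and $\lambda_2=f_{\mathcal D_2}$. For $r>0$ we have $u_3>\max(u_1,u_2)$. Also $\lambda_3<\lambda_0$: at $u_3$ the two largest weights equal $\chi(\lambda_3)$, the others are smaller, and $\rho^*<1$, so $0=g(w)<\chi(\lambda_3)$.

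Comparing the increasing functions that define $u_i$ and $\bar u$ gives
$$\bar u\le h_i(f)\iff\bar u\le u_i\iff J(r,\beta,\lambda_i)\le u_i.\tag{4.1}$$
Since $J\ge J_0$, we always have $\bar u\ge u_2$.

**Lemma 8.** In $\mathcal C$, the equalities $f=f_{\mathcal D_1}$, $f=f_{\mathcal D_2}$ and $f=f_{\mathcal L_1}$ are equivalent to $\bar u\le u_1$, $\bar u\le\max(u_1,u_2)$ and $\bar u\le u_3$ respectively.

*Proof.* Let $w=w(f,r,\bar u)$. Let $w'\le w$ be the restricted weights of (2.5) at $\lambda=f$. The restricted free energy equals $f$ exactly when $g(w')=g(w)$.

In that case a maximizer for $w'$ is a maximizer for $w$ that vanishes wherever $w'<w$. By Corollary 6 this forces $w'=w$. By Lemma 4 and (4.1), $w'=w$ is equivalent to the stated condition. ∎

The equation $\rho^*\chi(\lambda_1)+(1-\rho^*)\chi(\lambda_1+r/2)=0$ shows that $\lambda_1$ is analytic, with $-\frac12<\lambda_1'<0$. Hence
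$$\Delta_0(r)=J_0(\lambda_1)-j(\lambda_1+r/2)$$
has positive derivative. It is negative at $0$ and tends to infinity. Let $\alpha^*$ be its zero. Then $u_2-u_1$ has the sign of $r-\alpha^*$.

Define
$$\beta_i(r)=\max\{\beta\ge0:J(r,\beta,\lambda_i)\le u_i\},$$
with $r\le\alpha^*$ when $i=1$. By (4.1), $\bar u\le u_i$ exactly when $\beta\le\beta_i$. At $\beta=\beta_i$ we have $\bar u=u_i$.

Lemma 8 now gives the description of the phases in Theorem 2, and $u_3>\max(u_1,u_2)$ gives $\beta_3>\beta_{\mathcal D}$. The two meeting identities follow from $u_1(\alpha^*)=u_2(\alpha^*)$ and $u_1(0)=u_3(0)$.

For $\beta>\beta_i(r)$, the strict inequality $J(r,\beta,\lambda_i)>u_i$ persists under small changes of $r$. So each $\beta_i$ is upper semicontinuous. If $u_i>J_0(\lambda_i)$, then $J(r,\beta,\lambda_i)<u_i$ for $\beta<\beta_i(r)$, which gives lower semicontinuity too. Thus $\beta_3$ is continuous, and so is $\beta_1$ on $[0,\alpha^*)$.

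Section 7 proves that $\beta_2$ is continuous on $(0,\infty)$ and finds the asymptotes. Continuity of $\beta_1$ at $\alpha^*$ then follows from $\beta_2\le\beta_1$ and upper semicontinuity.

## 5. Proof of Theorem 1

On $\mathcal D_2\cup\mathcal L_1$, write $w(f,r,\bar u)=(x,x,V,y)$. Here $y<V<x$. Define
$$t=\frac{V-y}{x-y}=\frac{U(f+r/2,\bar u)-\chi(f+r/2)}{\chi(f)-\chi(f+r/2)}.\tag{5.1}$$
The equation $g(w)=0$ becomes
$$(x,V,y)=(x-y)\big(1-G(t),\ t-G(t),\ -G(t)\big).\tag{5.2}$$
Since $0<G(t)<1$, we have $y<0<x$.

A $\rho$ attaining the supremum in (1.1) satisfies $\rho\cdot w=0$, so it is a maximizer for $w$. Assumption (A) would therefore give $G(t)=\rho^*+t\rho^*_{BA}$. This contradicts Corollary 7 and proves part 3.

### 5.1 The phase $\mathcal D_2$

Use $x=\chi(\lambda)$ and $y=\chi(\nu)$ as independent variables, and put $V(x,y)=U(\nu,J_0(\lambda))$. Call $(x,y)$ *active* if $J_0(\lambda)>j(\nu)$. Activity is preserved by increasing $x$ or decreasing $y$. Points of $\mathcal D_2$ give active pairs.

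**Lemma 9.** At active points with $x>0>y$, we have $E:=V-xV_x-yV_y<0$.

*Proof.* The function $E$ is continuous. It vanishes at inactive points, where $V=y$. At active points, with $a,c$ from (2.2) evaluated at $(\nu,J_0(\lambda))$,
$$V_x=(1-c)\frac{dJ_0}{dx},\qquad V_y=\frac a{1+\coth\nu}.$$
Since $\lambda=\frac12\log(1+4e^{-x})$ is convex in $x$, (2.1) shows that $J_0$ is convex in $x$. It is also increasing in $x$. Lemma 4 then gives $V_{xx}>0$ and $V_{xy}<0$. Thus
$$E_x=-xV_{xx}-yV_{xy}<0\qquad(x>0>y).$$
Decrease $x$ until the point becomes inactive or $x=0$. It remains to prove $E\le0$ at active points with $x=0$.

There $u=J_0(\lambda_0)<j(\lambda_0)=\log\cosh\lambda_0<\log\cosh\nu$. By (2.2), $\sinh\nu/\sinh\theta\ge a\ge1+c$. Hence $c\ge(1+c)e^{-\nu}/\cosh\nu$, which rearranges to
$$c\ge e^{-\nu}/\sinh\nu=\coth\nu-1.$$
By Lemma 4, $\partial_\nu\log V_y\le-c+\coth\nu-1\le0$. So $V_{yy}\ge0$, and $E_y(0,y)=-yV_{yy}\ge0$. The active points on this line form a half-line $y<y_0$, with $y_0<0$ and $E(0,y_0)=0$. The claim follows. ∎

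If two values of $r>\alpha^*$ had the same $t$, then by (5.2) their distinct vectors $(x,V,y)$ would lie on one ray. This is impossible, because Lemma 9 gives
$$\frac d{ds}\frac{V(sx,sy)}s=-\frac{E(sx,sy)}{s^2}>0$$
between them. So $t$ is continuous and injective in $r$. Since $V=y$ at $\alpha^*$, we have $t(\alpha^*+)=0$, and $t$ is strictly increasing.

Suppose $f$ is differentiable at a point $(r_0,\beta)\in\mathcal D_2$ with $t$ rational. The convex function $f_{\mathcal D_2}(r)=f(r,0)$ lies below $f$ and touches it there, so it is differentiable at $r_0$. Hence so is $W(r)=(x,V,y)$. Also $W'(r_0)\ne0$, since $\nu-\lambda=r/2$.

Proposition 5 with (3.3) gives two maximizers with distinct, hence linearly independent, probability vectors $\hat\rho=(\rho_A,\rho_{BA},\rho_{BB})$. Each satisfies $\hat\rho\cdot W(r)\le0$, with equality at $r_0$. Thus both are orthogonal to $W(r_0)$ and to $W'(r_0)$, so these two vectors are parallel. As
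$$W'=(x',\ V_xx'+V_yy',\ y'),$$
this gives $E=0$, contradicting Lemma 9.

### 5.2 The localized phases

**Lemma 10.** Let $p\in(0,1)$. On the open set $\{\bar u>J_0(f)\}\subset\mathcal C$, the function $\bar u$ is strictly increasing in $\beta$. If $f$ is differentiable at a point of this set, then $\Phi$ is differentiable at $(r,\bar u)$.

*Proof.* The first claim follows from the characterization of $\bar u$ after (2.4), since $J$ is strictly increasing in $\beta$ there.

Fix a subgradient $(k_1,k_2,-\mu)$ of $J$ at $(r,\beta,f)$. It has $k_2>0$ and $\mu\ge0$. Let $(s_1,s_2)$ be a subgradient of $\Phi$ at $(r,\bar u)$, so that $s_2\ge0$. By (2.4), increments satisfy
$$\delta f\ge s_1\,\delta r+s_2(k_1\,\delta r+k_2\,\delta\beta-\mu\,\delta f).$$
Hence $(s_1+s_2k_1,\ s_2k_2)/(1+s_2\mu)$ is a subgradient of $f$. This expression is injective in $(s_1,s_2)$. So if $f$ has a unique subgradient, then so does $\Phi$. ∎

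If $\rho$ is a maximizer for $w(\Phi(r,u),r,u)$, then
$$\frac{\rho\cdot\partial_uw}{-\rho\cdot\partial_\lambda w}\quad\text{is a subgradient of }\Phi(r,\cdot)\text{ at }u.\tag{5.3}$$
Indeed, $\rho\cdot w$ is convex, is nonpositive on the graph of $\Phi$, and vanishes at this point. For $p<p_c$ and $u>u_1$, this subgradient is positive by Corollary 6.

**The phase $\mathcal L_1$.** By the last remark and Lemma 10, $f$ is strictly increasing in $\beta$. So $x>0$ decreases and $|y|$ increases. By (5.2), $G(t)=|y|/(x+|y|)$, and therefore $t$ is strictly increasing.

Here the ratio in (5.3) has the form
$$\frac{(1-c)\rho_{BA}}{a_1\rho_A+a_2\rho_{BA}+a_3\rho_{BB}},$$
with $1-c,a_1,a_2,a_3>0$ independent of $\rho$. If $t$ is rational, two maximizers differ by a positive multiple of (3.3). That change raises $\rho_{BA}$ and lowers $\rho_A$ and $\rho_{BB}$, so it strictly raises the ratio. Hence $\Phi$ is not differentiable, and by Lemma 10 neither is $f$.

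This proves part 2. Together with Theorem 2 it gives density in $\mathcal D_2\cup\mathcal L_1$.

**The phases $\mathcal L_2$ and $\mathcal L$.** Both are open subsets of $\{\bar u>j(f)\}$. For $\mathcal L$, this is because $\rho^*=1$ and $\bar u\le j(f)$ would give $0=g(w)=\chi(f)$.

Suppose $f$ is differentiable on a nonempty open subset of $\{\bar u>j(f)\}$. By Lemma 10, the map $(r,\beta)\mapsto(r,\bar u)$ is open there, and $\Phi$ is differentiable on a disc $O$ on which $r>0$ and $u>j(\Phi)$. A differentiable convex function is $C^1$. So
$$W(r,u)=w(\Phi(r,u),r,u)$$
is $C^1$ on $O$. It is admissible and satisfies $g(W)=0$.

If $\rho$ is a maximizer at a point of $O$, then $\rho\cdot W$ has a maximum there, so its gradient vanishes. By Proposition 5, for integer $d$ with zero sum,
$$d\cdot W=0\text{ at a point}\quad\Longrightarrow\quad\nabla(d\cdot W)=0\text{ at that point}.$$
Thus each of the $C^1$ functions
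$$\frac{W_{AA}-W_{BB}}{W_{AB}-W_{BB}},\qquad\frac{W_{BA}-W_{BB}}{W_{AB}-W_{BB}}$$
has zero gradient wherever its value is rational. A $C^1$ function with a nonzero gradient somewhere takes a rational value at a nearby point with nonzero gradient. So both functions are constant on $O$.

Together with $g(W)=0$, this confines $W(O)$ to a line through the origin. But $W$ is injective: $W_{AA}$ and $W_{BB}$ determine $\lambda$ and $r$, and then $W_{AB}$ determines $u$. A disc admits no continuous injection into a line. This contradiction completes parts 1 and 4. ∎

## 6. Proof of Theorem 3

Let $(r,\beta)\notin\mathcal D_1$ tend to a point of $\mathcal C$ where $\bar u=u_1$. Near that point $w_{AB}=w_{AA}$, and $t\to0$. Put $D=\bar u-j(f+r/2)>0$ and $\nu_1=\lambda_1+r/2$. By (5.2), Corollary 7 and (2.3),
$$0=\rho^*\chi(f)+(1-\rho^*)\chi(f+r/2)+\big(\rho^*_{BA}\coth^2\nu_1+o(1)\big)D^2.$$
The sum of the first two terms vanishes at $f=\lambda_1$, so $f-\lambda_1=O(D^2)$. Local Lipschitz continuity then gives $D=J(r,\beta,\lambda_1)-u_1+O(D^2)$. Therefore
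$$f-f_{\mathcal D_1}\sim\frac{\rho^*_{BA}\coth^2\nu_1}{1+\rho^*\coth\lambda_1+(1-\rho^*)\coth\nu_1}\,\big[J(r,\beta,\lambda_1)-u_1\big]^2.\tag{6.1}$$

For part 1, continuity of $\beta_2$ puts $(\alpha^*+\delta,\beta)$ in $\mathcal D_2$, so we may take $\beta=0$. The bracket in (6.1) is then $\Delta_0(\alpha^*+\delta)\sim\Delta_0'(\alpha^*)\delta$.

For part 2, the bracket is asymptotic to $\delta$ times the right $\beta$-derivative of $J$. This derivative is positive because $u_1>J_0(\lambda_1)$.

For parts 3 and 4, take $\beta=\beta_i(r)+\delta$ and write
$$J(r,\beta,\lambda_i)-u_i=(\bar u-u_i)+[J(r,\beta,\lambda_i)-J(r,\beta,f)].$$
The last bracket is nonnegative and $O(f-\lambda_i)$, and $0\le f-\lambda_i=O(\bar u-u_i)$. Hence
$$\bar u-u_i\asymp J(r,\beta,\lambda_i)-u_i.\tag{6.2}$$
For $r>\alpha^*$ we have $u_2>u_1$, so (5.3) gives $f-\lambda_2\asymp\bar u-u_2$. This proves part 4.

For $i=3$, the right side of (6.2) is of order $\delta$, since $u_3>J_0(\lambda_3)$. Thus
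$$\bar u-j(f)=(\bar u-u_3)+(j(\lambda_3)-j(f))\asymp\delta,$$
and $w_{AB}-w_{AA}\asymp\delta^2$ by (2.3).

Let $w'$ be $w$ with $w_{AB}$ lowered to $w_{AA}$. For small $\delta$ it stays in a compact set of admissible weights. Proposition 5 with $d=(-1,1,0,0)$ gives a maximizer for $w'$ with $\rho_{AB}\ge\varepsilon_0$. Therefore
$$\varepsilon_0(w_{AB}-w_{AA})\le g(w)-g(w')\le w_{AB}-w_{AA}.$$
So $-g(w')\asymp\delta^2$. Now $g(w')$ is the value at $\lambda=f$ of the function whose root is $f_{\mathcal L_1}$. That function is locally Lipschitz with slope at most $-1$. Part 3 follows. ∎

## 7. Continuity of $\beta_2$ and the asymptotes

### 7.1 Excursions at a single interface

Let $\mathcal Z_n$ be the single-interface partition function of $n$-step paths whose last step is horizontal and on the interface, with extra weights
$$v=e^{-\lambda}\ \text{ per vertical step},\qquad h=e^{-\lambda-u}\ \text{ per horizontal step}.$$
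Then, almost surely,
$$n^{-1}\log\mathcal Z_n\to F=\sup_{\mu\ge1}[\phi(\mu)-\lambda-u/\mu].\tag{7.1}$$
Indeed, these paths can be concatenated, so expected logarithms are superadditive. The part of $\mathcal Z_n$ with $L$ horizontal steps therefore has expected logarithm at most $n\phi(n/L)-\lambda n-uL$. The bounded differences inequality handles the sum over $L\le n$ and gives almost sure convergence. Appending a horizontal step to the paths defining $\phi$ gives the lower bound.

In particular, $F>0$ exactly when $J(r,\beta,\lambda)>u$.

A path splits into *pieces*: horizontal steps on the interface, upper excursions and lower excursions. Upper excursions lie in oil and the other pieces lie in water. Two excursions on the same side cannot be adjacent.

Let $K(n)$ be the total $(v,h)$-weight of upper excursions of length $n$. It is positive exactly for $n\ge3$. Let $z_0$ be the positive root of $1-(v+h)z-vhz^2$. We need two cases, both with $\lambda<\lambda_0$, which ensures $h<v$.

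* **Case I:** $u=J_0(\lambda)$. Then $h=\tanh(\lambda/2)$ and $z_0=1$.
* **Case II:** $u=j(\lambda)$. Then $h=\frac12\tanh\lambda$, $z_0>1$, and $z_0-1\sim\lambda^3/4$ as $\lambda\downarrow0$.

**Lemma 11.** In both cases $\sum_nK(n)\le1$ and $K(n)\le2hn(1+2h)^n$. For small $\lambda$, uniformly in $n\ge\lambda^{-3/2}$,
$$K(n)\asymp\lambda^{-1/2}n^{-3/2}z_0^{-n}.\tag{7.2}$$
In Case I, $\sup_{n\ge3}|\log(K_{\lambda'}(n)/K_\lambda(n))|\to0$ as $\lambda'\to\lambda\in(0,\lambda_0)$.

*Proof.* An excursion is determined by the positions of its $L\ge1$ horizontal steps and the directions of the stretches following them. So $K(n)\le(1+2h)^n-1$, which gives the second bound.

Removing the first and last steps of an excursion gives the classical bargraph equation for $B(z)=\sum K(n)z^n$:
$$B=v^2z^2\Big(\frac{1+B}{1-hz(1+B)}-1\Big).$$
Its solution is
$$B=\frac{1-hz-v^2z^2-hv^2z^3-\sqrt{P(z)}}{2hz},$$
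$$P(z)=(1-v^2z^2)\,(1-(v+h)z-vhz^2)\,(1+(v-h)z+vhz^2).$$
All zeros of $P$ other than $z_0$ have modulus at least $1/v$. For the last factor, the reciprocal roots are either conjugate with modulus $\sqrt{vh}$, or negative with sum $h-v$. The two solutions of the quadratic equation for $B$ have product $v^2z^2$, and $B(1)$ is the smaller one. Hence $B(1)\le v\le1$.

Put $R=e^{\lambda/2}$. We have $z_0<R$ in Case I, and for small $\lambda$ in Case II. Cauchy's formula on the disc of radius $R$, slit along $[z_0,R]$, gives for $n\ge3$
$$K(n)=\frac1{2\pi h}\int_{z_0}^R\frac{\sqrt{-P(z)}}{z^{n+2}}\,dz+O(h^{-1}R^{-n}),\tag{7.3}$$
with an absolute implied constant.

On the slit, $-P(z)/(z-z_0)$ is positive and continuous in $(z,\lambda)$, and is of order $\lambda$ for small $\lambda$. Since $h\asymp\lambda$ and $R-z_0\asymp\lambda$, the first term has the order stated in (7.2). The relative error is $O(\lambda^{-1/2}n^{3/2}e^{-\lambda n/3})$, which is uniformly small for $n\ge\lambda^{-3/2}$.

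In Case I, (7.3) shows that $n^{3/2}K_\lambda(n)$ converges, locally uniformly in $\lambda$, to a positive continuous function. Each $K_\lambda(n)$ with $n\ge3$ is positive and continuous in $\lambda$. The last assertion follows. ∎

### 7.2 Continuity

Only lower semicontinuity of $\beta_2$ remains. Fix $r>0$, $\lambda=\lambda_2(r)$ and $-r/2<\beta<\beta_2(r)$.

The set $S_\lambda=\{J(\cdot,\cdot,\lambda)\le J_0(\lambda)\}\subset\mathcal C$ is convex. It contains $(r,\beta_2(r))$ and the open set $\mathcal C\cap\{\beta<0\}$. So $(r,\beta)$ is an interior point of $S_\lambda$.

Work in Case I and fix $\varepsilon>0$. By Lemma 11, replacing $\lambda$ by a sufficiently close $\lambda'$ multiplies the total weight of pieces of each kind and length by at most $e^\varepsilon$. Every upper excursion is followed by a step in water, so the number of pieces is at most twice the number of steps in water. Hence $\mathcal Z_n$ at $\lambda'$ is at most $\mathcal Z_n$ at $\lambda$ with every $\xi_i$ increased by $2\varepsilon$.

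For small $\varepsilon$ and $r'$ near $r$, this shift takes $(r',\beta)$ to a point of $S_\lambda$. By (7.1), $(r',\beta)\in S_{\lambda'}$. Taking $\lambda'=\lambda_2(r')$ gives $\beta_2(r')\ge\beta$ for all $r'$ near $r$, as required.

### 7.3 The asymptotes

For fixed $\lambda>0$,
$$g(w(\lambda,r,j(\lambda)))\le\rho^*\chi(\lambda)+(1-\rho^*)U(\lambda+r/2,j(\lambda))\to-\infty\qquad(r\to\infty).$$
Thus $\lambda_2\le\lambda_3\to0$. It suffices to decide whether $F>0$ for fixed $\beta>0$, as $\lambda\to0$ and $\alpha\to\infty$. Case I corresponds to $\beta_2$ and Case II to $\beta_3$.

**Lower bounds on the curves.** We use fractional moments, as in [10]. If $\beta<\frac32\log2$ in Case I, choose $\eta\in(\frac23,1)$ with $\eta\beta<\log2$. If $\beta<\frac53\log2$ in Case II, choose such an $\eta\in(\frac35,\frac23)$.

For large $\alpha$, the number $m=\mathbb Ee^{\eta\xi_1}$ is below one and bounded away from it. Put
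$$S_+=\sum_nK(n)^\eta,\qquad S_-=h^\eta m+\sum_nK(n)^\eta m^n.$$
A path is a sequence of water pieces, each optionally preceded by one upper excursion. Subadditivity of $x\mapsto x^\eta$ and independence give
$$\sum_n\mathbb E\mathcal Z_n^\eta\le\sum_{k\ge1}\big[(1+S_+)S_-\big]^k.$$

By Lemma 11, $S_-=O(\lambda^\eta)$. By Hölder's inequality, the terms $n\le\lambda^{-3/2}$ contribute at most $\lambda^{-3(1-\eta)/2}$ to $S_+$. By (7.2), the other terms contribute $O(\lambda^{-\eta/2})$ in Case I and $O(\lambda^{4\eta-3})$ in Case II.

Since $\eta>3/5$, we get $(1+S_+)S_-\to0$ in both cases. The series then converges, so $F\le0$.

**Upper bounds on the curves.** We use the rare-stretch strategy of Bodineau and Giacomin [11]. Fix any $s\ge3$ in Case I, and $s=3$ in Case II. Put $N=\lceil\lambda^{-s}\rceil$, so that $z_0^N=O(1)$. Fix $\varepsilon\in(0,1)$ and an odd integer $k=(1-\varepsilon)\log_2N+O(1)$.

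Cut the monomer sequence into intervals of length $2N$. Call an interval *successful* if its second half contains $k$ consecutive $B$'s. For small $\lambda$ this has probability at least $1/2$.

In each successful interval, cover the first such run by a lower excursion with one horizontal step. Its weight is $hv^{k-1}e^{\beta k}\asymp\lambda e^{\beta k}$. Join these excursions by upper excursions. A joining excursion has length in $[N,4\Gamma N]$, where the gaps $\Gamma$ between successful indices are i.i.d. with mean at most $2$. By (7.2), the logarithm of its total weight is at least $\frac{3s-1}2\log\lambda-C\Gamma$.

By the law of large numbers, the logarithmic weight per successful interval is asymptotically at least
$$\Big(\frac{(1-\varepsilon)s\beta}{\log2}-\frac{3s+1}2\Big)\log\frac1\lambda-O(1).$$
Ending the path with one horizontal step and using (7.1), we get $F>0$ for small $\lambda$ whenever
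$$(1-\varepsilon)\beta>\Big(\frac32+\frac1{2s}\Big)\log2.$$
Let $\varepsilon\downarrow0$, and in Case I also let $s\to\infty$. The thresholds are $\frac32\log2$ and $\frac53\log2$, matching the lower bounds. This completes the proof of Theorem 2. ∎
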